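\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}
\usepackage[margin=2.2cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\La}{\mathcal L}
\newcommand{\Or}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\s}{\mathbb S}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}

\title[Planck scale equidistribution of eigenbases]{Planck scale equidistribution of eigenbases on the spheres}
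\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 35P20, 33C55, 11K38}
\keywords{Equidistribution at the Planck scale, spherical harmonics, Gaussian beams, quaternion lattices, hyperuniformity}

\begin{document}

\begin{abstract}
We determine the smallest scale at which an orthonormal basis of real eigenfunctions on the sphere $\s^n$ can be equidistributed, for $n=3$ and all $n\ge5$. Given any radii $r=r(\lambda)$ with $\lambda r\to\infty$, we construct an eigenbasis that is equidistributed uniformly on all balls of radius at least $r$. The condition $\lambda r\to\infty$ is necessary, and random eigenbases miss it by a power of $\log\lambda$. In the same dimensions, we prove that the least possible variance of the normalized mass of an eigenfunction in balls of radius about $r$ is $(\lambda r)^{-(n+1)+o(1)}$, whereas random waves give $(\lambda r)^{-(n-1)}$. On $\s^2$, in contrast, no real eigenfunction improves on the order of the random wave variance for $\lambda^{-1}\le r\le\lambda^{-1/2}$.
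\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta$ be the positive Laplacian on a compact Riemannian manifold of dimension $n$, and let $\sigma$ be the volume measure, normalized to have total mass one. By an eigenbasis we mean an orthonormal basis of $L^2(\sigma)$ consisting of real eigenfunctions, $\Delta u=\lambda^2u$. The distribution of the mass of $u$ is described by the averages
$$M_u(x,r)=\frac1{\sigma(B(x,r))}\int_{B(x,r)}u^2\,d\sigma$$
over geodesic balls.

If the geodesic flow is ergodic, then $M_u(x,r)\to1$ for fixed $r$ along a full density subsequence of any eigenbasis \cite{Sn,Ze,CdV}. Han \cite{H1} asked whether this persists when $r=\lambda^{-\rho}$ with $\rho<1$. In negative curvature, the general results reach only logarithmic scales \cite{H1,HR}. On the spheres, Han \cite{H2} showed that almost every eigenbasis is equidistributed, uniformly in $x$, when $\rho<(n-1)/(2n)$.

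The natural limit for such statements is the wavelength $\lambda^{-1}$, known as the Planck scale. Real eigenfunctions are never equidistributed at small multiples of it \cite{H3}, while the random wave model \cite{Ber} suggests equidistribution just above it. Random waves are indeed equidistributed on a \emph{fixed} ball as soon as $\lambda r\to\infty$ \cite{HT}. They are equidistributed on \emph{all} balls when $\lambda r$ exceeds a logarithmic factor \cite{CI1,CI2}. Some such factor is unavoidable. A random spherical harmonic takes values of size $\sqrt{\log\lambda}$ \cite{BL}, and around these values equidistribution fails at radius $c\lambda^{-1}(\log\lambda)^{1/n}$ \cite{H3}. Large values likewise obstruct equidistribution of Hecke--Maass forms at radius $\lambda^{-1}(\log\lambda)^A$ \cite{Hu}. This leaves the endpoint of the problem.

\begin{question}[Planck scale equidistribution]\label{q}
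Suppose that $\lambda r\to\infty$ arbitrarily slowly. Is there an eigenbasis for which $M_u(x,r)\to1$ uniformly in $x$?
\end{question}

On a flat torus, the sines and cosines form such a basis. We know of no earlier example on a manifold that is not flat.

From now on the manifold is $\s^n$. Let $E_k$ be the space of real spherical harmonics of degree $k$, so that $\lambda^2=k(k+n-1)$. For an $L^2$-normalized $u\in E_k$, define
$$\Disc(u,r)=\sup\big\{|M_u(x,s)-1|:x\in\s^n,\ r\le s\le\pi\big\}.$$
Our main theorem is the following.

\begin{thm}[Planck scale equidistribution of eigenbases]\label{thm:basis}
Let $n=3$ or $n\ge5$. There are constants $\alpha,C>0$ depending only on $n$ with the following property. For every $T\ge1$ and all $k\ge k_0(n,T)$, the space $E_k$ has an orthonormal basis all of whose elements satisfy
$$\Disc(u,T/k)\le CT^{-\alpha}.$$
\end{thm}

This answers Question \ref{q} on these spheres, and the scale cannot be improved.

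\begin{cor}[The optimal scale]\label{cor}
Let $n=3$ or $n\ge5$.
\begin{enumerate}[(i).]
\item Let $0<r_k\le1$. There is an eigenbasis $\{u_{i,k}\}$ of $\s^n$, $u_{i,k}\in E_k$, with $\max_i\Disc(u_{i,k},r_k)\to0$ if and only if $kr_k\to\infty$.
\item There are a constant $C$ and an eigenbasis of $\s^n$ such that
$$\frac12\sigma(B(x,r))\le\int_{B(x,r)}u_{i,k}^2\,d\sigma\le2\sigma(B(x,r))\quad\text{for all }i,k,x\text{ and all }r\ge C/k.$$
\end{enumerate}
\end{cor}

We next ask how fast an eigenfunction can equidistribute. The function $u^2-1$ has frequencies up to $2k$. Making it orthogonal to the polynomials of degree at most $k/T$ imposes about $(k/T)^n$ conditions on about $k^{n-1}$ unknowns. Nevertheless, these conditions can be met with an error that decays faster than any power of $T$.

\begin{thm}[Spectral gap for the mass]\label{thm:gap}
Let $n=3$ or $n\ge5$, and let $\ve>0$. For $1\le T\le k$, there is a normalized $u\in E_k$ such that $\|u\|_\infty\le C_\ve T^\ve$ and
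$$\left|\int_{\s^n}(u^2-1)g\,d\sigma\right|\le C_{\ve,M}T^{-M}\|g\|_1$$
for all $M>0$ and all polynomials $g$ of degree at most $k/T$.
\end{thm}

This determines the optimal exponent for the variance of the mass,
$$\Var(u,r)=\frac1r\int_r^{2r}\int_{\s^n}|M_u(x,s)-1|^2\,d\sigma(x)\,ds.$$
Denote by $V_n(k,r)$ the minimum of $\Var(u,r)$ over the normalized $u\in E_k$.

\begin{thm}[The least variance]\label{thm:var}
Let $1/k\le r\le1$.
\begin{enumerate}[(i).]
\item If $n=3$ or $n\ge5$, then for every $\ve>0$,
$$c(kr)^{-(n+1)}\le V_n(k,r)\le C_\ve(kr)^{-(n+1)+\ve}.$$
The lower bound holds for all $n\ge2$.
\item If $n=2$ and $r\le k^{-1/2}$, then $c(kr)^{-1}\le V_2(k,r)\le C(kr)^{-1}$.
\end{enumerate}
\end{thm}

A random spherical harmonic has variance of order $(kr)^{-(n-1)}$. The eigenfunctions in (i) gain almost two powers of $kr$; in the language of point sets \cite{BGK}, they are hyperuniform. By (ii), there is no such gain on $\s^2$ at these radii.

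\begin{rmk}
The eigenbasis in Corollary \ref{cor} (i) depends on the sequence $r_k$. We do not claim that a single eigenbasis serves all sequences with $kr_k\to\infty$. Question \ref{q} remains open on $\s^2$ and $\s^4$. Our construction uses two of the $n-1$ directions normal to a great circle in one way, and groups the others in twos and threes. This is impossible exactly when $n=2$ or $n=4$.
\end{rmk}

\subsection*{Related results and outline of the proof}
For general toral eigenfunctions, small scale equidistribution and the variance of the mass were studied by Lester--Rudnick \cite{LR} and Granville--Wigman \cite{GW}.

The result closest to Theorem \ref{thm:basis} is due to He--Wang--Zhang--Zhu \cite{HWZZ}, who recently constructed uniformly bounded eigenbases on $\s^n$ for all $n\ge3$. Boundedness amounts to the upper bound $M_u\le C$. It gives neither a lower bound nor an asymptotic formula. Conversely, the basis in Corollary \ref{cor} (ii) is uniformly bounded, by the mean value inequality. On $\s^2$, Han \cite{H4} reduced the construction of bounded spherical harmonics to a problem on configurations of Gaussian beams.

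Our eigenfunctions are also sums of beams of width $k^{-1/2}$. We arrange their great circles so that two things happen.
\begin{itemize}
\item The intensities of the beams add up to a nearly constant function.
\item Beams that overlap make a definite angle with each other. Their interference then oscillates at the Planck scale and averages out, whatever the phases of the beams.
\end{itemize}
The second property allows only boundedly many beams through a point, so the first cannot come from a law of large numbers. We obtain both from arithmetic. Great circles are graphs of matrices, and two of them meet when the difference of the matrices has rank less than two. An order in an indefinite rational quaternion division algebra is a lattice of $2\times2$ matrices whose nonzero elements have determinant bounded away from zero. Seen from any point of the sphere, the corresponding circles form a lattice that stays in a compact set of lattices. In a similar spirit, Frolov \cite{F} used lattices with a nonvanishing norm form for quadrature.

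This gives Theorem \ref{thm:gap}. For Theorem \ref{thm:basis}, we fill most of $E_k$ with orthonormal beams and split them into configurations of this kind. We then absorb the rest of $E_k$ by means of Kahane's ultraflat polynomials \cite{K}.

Several of the tools are borrowed. Mixing localized functions by a flat unitary matrix is used by Bourgain \cite{Bo}, and spreading a bad vector over many good ones goes back to Olevskii \cite{O}. Beams indexed by graphs of matrices appear in \cite{HWZZ}, as does the sum of squared supremum norms as the quantity to control when completing a basis. The lower bound in Theorem \ref{thm:var} (i) follows Beck's Fourier method \cite{Be}.

\subsection*{Organization}
Section \ref{sec:pre} contains the preliminaries, and \S\ref{sec:flat} constructs the configurations of great circles. Theorems \ref{thm:basis} and \ref{thm:gap} are proved in \S\ref{sec:basis} and \S\ref{sec:gap}, which are independent of each other. Theorem \ref{thm:var} and Corollary \ref{cor} are proved in \S\ref{sec:var}.

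The positive constants $c$ and $C$, and those implied by $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $n$ unless a subscript indicates otherwise. Their values may change at each occurrence.

\section{Preliminaries}\label{sec:pre}
Write $d=n-1$ and $\delta=k^{-1/2}$. Let $H_k$ be the complexification of $E_k$, and let $N=\dim H_k\approx\delta^{-2d}$. Every orthonormal basis $\{f_a\}$ of $H_k$ satisfies $\sum_a|f_a(x)|^2=N$.

\subsection{Gaussian beams}
Let $G$ be the $2d$-dimensional manifold of oriented great circles, and denote by $\bar\gamma$ the reversal of $\gamma\in G$. If $(e_1,e_2)$ is an oriented orthonormal frame of the plane of $\gamma$, set $\zeta_\gamma=e_1+ie_2$. This embeds $G$ in $\C\mathbb P^n$, and we give $G$ the induced Riemannian metric. Let $d\gamma$ be the invariant probability measure and $d\nu=N\,d\gamma$. We measure distances in units of $\delta$:
$$D(\gamma,\gamma')=\dist_G(\gamma,\gamma')/\delta,\qquad D(x,\gamma)=\dist_{\s^n}(x,\gamma)/\delta.$$
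A $D$-ball of radius $R$ has $\nu$-measure $O(R^{2d})$, and $D(x,\gamma')\le D(x,\gamma)+CD(\gamma,\gamma')$.

The Gaussian beam along $\gamma$ is the unit vector $\vp_\gamma(x)=a_k(\zeta_\gamma\cdot x)^k\in H_k$, where $a_k\approx\delta^{-d/2}$ and the dot product is bilinear. It is defined up to a phase, and $\overline{\vp_\gamma}=\vp_{\bar\gamma}$. We have
\begin{equation}\label{eq:beam}
|\vp_\gamma(x)|\lesssim\delta^{-d/2}e^{-D(x,\gamma)^2/2},\qquad|\langle\vp_\gamma,\vp_{\gamma'}\rangle|=\big|\zeta_\gamma\cdot\overline{\zeta_{\gamma'}}/2\big|^k\le e^{-cD(\gamma,\gamma')^2}.
\end{equation}
By Schur's lemma and rotation invariance,
\begin{equation}\label{eq:frame}
f=\int_G\langle f,\vp_\gamma\rangle\vp_\gamma\,d\nu\quad\text{for }f\in H_k,\qquad\int_G|\vp_\gamma(x)|^2\,d\gamma=1.
\end{equation}

The product of two distant beams has almost no low frequencies.

\begin{lemma}\label{lemma:product}
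If $g\in H_l$ and $l\le k$, then $\left|\int g\,\vp_\gamma\overline{\vp_{\gamma'}}\,d\sigma\right|\le C^le^{-cD(\gamma,\gamma')^2}\|g\|_\infty$.
\end{lemma}

\begin{proof}
The integral vanishes for odd $l$, so let $l=2j$. Extend $g$ as a homogeneous harmonic polynomial, and write $\zeta=\zeta_\gamma$ and $\zeta'=\overline{\zeta_{\gamma'}}$. For a standard Gaussian vector $x\in\R^{n+1}$,
$$\mathbb E\big[g(x)e^{(s\zeta+t\zeta')\cdot x}\big]=e^{st\,\zeta\cdot\zeta'}g(s\zeta+t\zeta').$$
Compare the coefficients of $s^kt^k$, pass to polar coordinates, and divide by the same identity for $g=1$ and $\zeta'=\bar\zeta$. This gives
$$\int g\,\vp_\gamma\overline{\vp_{\gamma'}}\,d\sigma=\frac{\mathbb E|x|^{2k}}{\mathbb E|x|^{2k+2j}}\cdot\frac{k!}{2^j(k-j)!}\left(\frac{\zeta\cdot\zeta'}2\right)^{k-j}b,$$
where $b$ is the coefficient of $s^jt^j$ in $g(s\zeta+t\zeta')$. The first fraction is at most $(2k)^{-j}$, and the second is at most $k^j$. For real vectors $a_1$ and $a_2$, the number $g((a_1-ia_2)/2)$ is the top Fourier coefficient of $g(a_1\cos t+a_2\sin t)$. Hence $|g(z)|\le(2|z|)^l\|g\|_\infty$ on $\C^{n+1}$, and $|b|\le C^l\|g\|_\infty$. Since $k-j\ge k/2$, the lemma follows.
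\end{proof}

Around a circle $\gamma_0$ we use the \emph{tubular coordinates} $(t,\omega)\in(\R/2\pi\Z)\times\R^d$. After rotating $\gamma_0$ into $\R^2\times\{0\}$, they are given by $x=\big(\sqrt{1-\delta^2|\omega|^2}\,(\cos t,\sin t),\,\delta\omega\big)$.

\begin{lemma}\label{lemma:envelope}
Let $k$ be large, $1\le R\le k^{1/10}$, and $D(\gamma,\gamma_0)\le R$. For $|\omega|\le R$, the gradient of $e^{-ikt}\vp_\gamma$ in $(t,\omega)$ is $O(R^2\delta^{-d/2})$.
\end{lemma}

\begin{proof}
The vector $\zeta_\gamma$ is a bounded multiple of $(1-w\cdot w,\,i(1+w\cdot w),\,2w)$, where $w\in\C^d$ and $|w|\lesssim R\delta$. So $e^{-it}\zeta_\gamma\cdot x$ is the same multiple of
$$\sqrt{1-\delta^2|\omega|^2}\,\big(1-e^{-2it}w\cdot w\big)+2\delta e^{-it}w\cdot\omega.$$
It has modulus at most one and gradient $O(R^2\delta^2)$. Take the $k$-th power.
\end{proof}

\subsection{Charts}\label{sec:charts}
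For a matrix $A\in\R^{d\times2}$ with Euclidean norm $|A|\le1$, let $\gamma_A$ be the great circle in the oriented plane $\{(x',Ax'):x'\in\R^2\}$. A \emph{chart} is a rotation of this parametrization.

For $x=(x',x'')\in\s^n$, we have $\dist(x,\gamma_A)\approx|Ax'-x''|$. If $|x'|<1/4$, then every circle of the chart is at distance $\gtrsim1$ from $x$. The pointwise estimates below are trivial in that case, and we do not mention it again. Otherwise,
\begin{equation}\label{eq:tau}
x=|x'|(\tau,y),\quad|\tau|=1,\quad|y|\le4,\qquad\text{and}\qquad\dist(x,\gamma_A)\approx|A\tau-y|.
\end{equation}
Let $\tau^\perp$ be the rotation of $\tau$ by a right angle. We describe $A$ by its \emph{position} $A\tau$ and its \emph{direction} $v=A\tau^\perp$.

Fix a small $c_0>0$. Choose finitely many sets $O_j=\{\gamma:|\zeta_\gamma\cdot\overline{\zeta_{\gamma_j}}|>2-c_0\}$ which, together with their reversals $\bar O_j$, cover $G$. We call the sets $O_j\setminus\bigcup_{i<j}(O_i\cup\bar O_i)$ the \emph{regions}. The regions and their reversals partition $G$, and each region lies in the part $|A|<1/2$ of a chart. Let $\Sigma$ be the union of the boundaries of all the $O_j$ and $\bar O_j$.

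\begin{lemma}\label{lemma:thin}
Fix a chart, a unit vector $\tau$, and the position $A\tau$. Let $0<t\le1$.
\begin{enumerate}[(i).]
\item The directions $v$ for which $\dist(\gamma_A,\Sigma)\le t$ have measure $O(t^{1/4})$.
\item Let $\beta\in\R^{d\times2}$ have rank two. In any ball of radius at least $s$, the proportion of $v$ for which $\langle\beta,A\rangle$ lies within $ts$ of a given translate of $s\Z$ is $O_\beta(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). These circles pass through one point $x$, and $v$ is a bi-Lipschitz parameter for their unit tangent $\xi\in\s^d$ at $x$. If the circle is within $t$ of $\partial O_j$, then the quadratic polynomial
$$|(x+i\xi)\cdot\overline{\zeta_{\gamma_j}}|^2-(2-c_0)^2$$
is $O(t)$. This polynomial is less than $-1$ at one of any two antipodal points. Restrict it to the great circles of $\s^d$ through such a point, and use the sublevel set estimate for trigonometric polynomials of degree two. The same applies to $\partial\bar O_j$.

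(ii). We have $\langle\beta,A\rangle=\beta\tau\cdot A\tau+\beta\tau^\perp\cdot v$, and $|\beta\tau^\perp|\gtrsim_\beta1$.
\end{proof}

\subsection{Random bases and ultraflat polynomials}
Concentration of measure on spheres \cite{Le} and a union bound, applied to a Haar distributed basis, give the following standard fact.

\begin{lemma}\label{lemma:random}
Consider $m\ge2$ linear functionals of norm at most $b$ on a real or complex Hilbert space $F$ of finite dimension. Then $F$ has an orthonormal basis on which all of them are bounded by $Cb\sqrt{\log(m\dim F)/\dim F}$.
\end{lemma}

By Bernstein's inequality, the supremum norm on $H_k$ is comparable to the maximum over a fixed set of $O(k^n)$ points. We also need the following theorem.

\begin{thm}[Kahane \cite{K}]\label{thm:Kahane}
For every $m\ge1$, there are complex numbers $\epsilon_1,\dots,\epsilon_m$ of modulus one such that $\left|\sum_{j=1}^m\epsilon_je^{ijt}\right|=\big(1+O(m^{-1/20})\big)\sqrt m$ uniformly in $t\in\R$.
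\end{thm}

\section{Flat configurations of great circles}\label{sec:flat}
Let $n=3$ or $n\ge5$, so that $d'=d-2$ is nonnegative and different from $1$. We split a matrix $A\in\R^{d\times2}$ as $(X,Y)$ with $X\in\R^{2\times2}$ and $Y\in\R^{d'\times2}$. When $n=3$, there is no $Y$ component.

Let $h\le1/16$ be a power of $1/2$, and set $\ell=h^2$. A lattice is \emph{balanced} if its covolume is $\approx1$ and its nonzero vectors have length $\gtrsim1$. By Mahler's compactness criterion, it is then the image of the integer lattice under a bounded linear map with bounded inverse.

\subsection{The first two rows}
Consider the lattice
$$\Or=\left\{\begin{pmatrix}a_1+a_2\sqrt3&a_3+a_4\sqrt3\\-a_3+a_4\sqrt3&a_1-a_2\sqrt3\end{pmatrix}:a_1,a_2,a_3,a_4\in\Z\right\}\subset\R^{2\times2}.$$
The determinant is the integer $a_1^2+a_3^2-3(a_2^2+a_4^2)$. By descent modulo $3$, it vanishes only at the origin. Therefore, for every unit vector $\tau$,
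\begin{equation}\label{eq:det}
|X\tau|\,|X\tau^\perp|\ge|\det X|\ge1\quad\text{for }X\in\Or\setminus\{0\}.
\end{equation}
It follows that $\{(X\tau/\ell,X\tau^\perp):X\in h\Or\}$ is balanced, uniformly in $\tau$ and $h$.

\subsection{The remaining rows}
Here we use the projection of a slab of a lattice in a larger space.

\begin{lemma}\label{lemma:S}
There are an integer $d''\le d'$ and a lattice $\La\subset\R^{d'\times2}\times\R^{2d''}$ with the following properties. Let $W=[0,1/4)^{2d''}$ and $S=\{Y:(Y,z)\in\La\text{ for some }z\in W\}$.
\begin{enumerate}[(i).]
\item If $(Y,z)\in\La$ is nonzero, $z\in W-W$, and $|Y|\le1/4$, then $|Y\tau|>\ell/4$ for all unit $\tau$. The lattice $\{(Y\tau/\ell,Y\tau^\perp,z):(Y,z)\in\La\}$ is balanced.
\item The grid $\ell\Z^{d'\times2}$ is a disjoint union of $O(\ell^{-d'})$ translates of $S$.
\item For every integer $q\ge1$, the set $q^{-1}\La\cap\{z\in W\}$ is a disjoint union of $K=q^{2d'+2d''}$ translates of $\La\cap\{z\in W\}$, by vectors $(t_\mu,z_\mu)$, $1\le\mu\le K$.
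\end{enumerate}
\end{lemma}

\begin{proof}
Taking products, we need only treat $d'=2$ and $d'=3$. Identify each row with a complex number, so that the entries of $Y\tau$ are $\re(Y_j\bar\tau)$. Let $\La$ consist of the points $(\Psi z+Y_0,z)$, where $Y_0\in\Z[i]^{d'}$ and
$$\begin{array}{lll}
z\in\ell\Z[i],&\Psi z=(z,\,iz)&\text{if }d'=2,\\[2pt]
z\in h\Z[i]^3,&\Psi z=(z_1+hz_2,\ iz_1+hz_3,\ iz_2+ihz_3)&\text{if }d'=3.
\end{array}$$
The covolume of $\La$ is $\ell^{d'}$. Part (iii) holds because $1/4$ is a multiple of $h$ and of $\ell$.

(i). Suppose that $z\in W-W$, $|Y|\le1/4$, and $|Y\tau|\le\ell/4$. The entries of $z$ have modulus less than $\sqrt2/4$, so those of $\Psi z$ have modulus less than $1/2$. Hence $Y_0=0$. If $d'=2$, then $|z|=|Y\tau|<\ell$ and $z=0$.

If $d'=3$, the first two rows give $|z_1|\le\ell/4+h/2<h$, so $z_1=0$. The first and third rows then give $|\re(z_2\bar\tau)|\le h/4$ and $|\operatorname{Im}(z_2\bar\tau)|\le h/2$, so $z_2=0$. Finally, the last two rows give $h|z_3|\le\ell/4$, so $z_3=0$.

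In particular, the rescaled lattice, which has covolume one, contains no nonzero vector shorter than $1/8$.

(ii). On the finite group $\ell\Z[i]^{d'}/\Z[i]^{d'}$, define a homomorphism $\pi$ by
$$\pi(Y)=Y_1\bmod\Z[i]\quad\text{if }d'=2,\qquad\pi(Y)=(Y_1\bmod\Z[i],\ Y_2\bmod h\Z[i])\quad\text{if }d'=3.$$
Its kernel has $\ell^{-d'}$ elements. The value $\pi(\Psi z)$ is $z$ in the first case and $(z_1+hz_2,hz_3)$ in the second. By expansion in base $1/h$, it runs exactly once through the image of $\pi$ as $z$ runs through the lattice points of $[0,1)^{2d''}$. These points $\Psi z$ thus form a transversal to the kernel. This transversal is a union of $4^{2d''}$ translates of $S/\Z[i]^{d'}$.
\end{proof}

\subsection{The configurations}
Let $q\ge1$ be a power of $4$ and $\Lambda=q^{-1}h\Or$. Given any $s_1,\dots,s_K\in\R^{2\times2}$ and $t\in\R^{d'\times2}$, set
\begin{equation}\label{eq:config}
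\A=\bigsqcup_{\mu=1}^K(\Lambda+s_\mu)\times(S+t_\mu+t).
\end{equation}
The sets $S+t_\mu$ together fill the $Y$ variable finely. The shifts $s_\mu$ will keep the resulting circles apart.

By Lemma \ref{lemma:S}, each $A\in\A$ comes with a point $z\in W$. Given a unit vector $\tau$ and $y\in\R^d$, we attach to $A$ the coordinates
\begin{equation}\label{eq:pvz}
(p,v,z)=\big((A\tau-y)/\ell,\ A\tau^\perp,\ z\big)\in\R^{d_0},\qquad d_0=2d+2d''.
\end{equation}

\begin{prop}\label{prop:flat}
There is $\kappa\approx q^{-d_0}$, depending only on $q$ and $n$, such that the following hold uniformly in $h$, $\tau$, $y$, $s_\mu$ and $t$. Here $F$ denotes a function on $\R^{d_0}$ that vanishes for $z\notin W$.
\begin{enumerate}[(i).]
\item We have $\left|\kappa\sum_\A F-\int F\right|\le\int\operatorname{osc}_{C/q}F$, where $\operatorname{osc}_sF$ is the oscillation of $F$ on the ball of radius $s$ about a point.
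\item If $|\partial^aF|\lesssim_aB^{1+|a|}(1+|(p,v,z)|)^{-d_0-1}$ for all multi-indices $a$, then for all large $M$ we have $\left|\kappa\sum_\A F-\int F\right|\lesssim_MB(B/q)^M$.
\item For $R\ge1$, the number of $A\in\A$ with $|A|\le1$ and $|A\tau-y|\le R\ell$ is $O(R^d/\kappa)$.
\item Suppose that the $s_\mu$ are distinct modulo $\Lambda$ and congruent modulo $q_1^{-1}\Lambda$, where $q_1\ge1$ is an integer. If $A\ne A'$ in $\A$ and $|(A-A')\tau|\le\ell/4$, then $|A-A'|\ge(2qq_1)^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
In the coordinates \eqref{eq:pvz}, the pair $(Y,z)$ runs over the part $z\in W$ of a translate of $q^{-1}$ times a balanced lattice. For each such pair, $X$ runs over a translate of $q^{-1}$ times a second balanced lattice. Let $\kappa$ be the product of the covolumes of the two contracted lattices.

If we drop the restriction $z\in W$, then these points lie one in each cell of a tiling of $\R^{d_0}$ by cells of volume $\kappa$ and diameter $O(1/q)$. This gives (i) and (iii). Part (ii) follows from Poisson summation, first in $X$ and then in $(Y,z)$.

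In (iv), if $X\ne X'$, then $X-X'\in(qq_1)^{-1}h\Or$. By \eqref{eq:det}, $|X-X'|\ge4(qq_1)^{-2}$. If $X=X'$, then the two points have the same index $\mu$, and Lemma \ref{lemma:S} (i) gives $|Y-Y'|>1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:basis}}\label{sec:basis}
We first produce orthonormal functions attached to small cells of $G$. Those attached to the smallest cells span most of $H_k$, and we group them according to Proposition \ref{prop:flat}. Larger cells provide a basis of the remainder, which is absorbed in the last step.

\subsection{Localized orthonormal systems}
Let $L$ be larger than a suitable constant. An orthogonal projection $\Pi$ on $H_k$ is \emph{$L$-local} if it commutes with complex conjugation and
$$|\langle\Pi\vp_\gamma,\vp_{\gamma'}\rangle|\le e^{1-D(\gamma,\gamma')/L}.$$
The identity is $L$-local by \eqref{eq:beam}.

A \emph{system of $L$-cells} is a family of Borel sets $E\subset G$, of $D$-diameter at most $L^4$ and mutual $D$-distance at least $L^2$, on which reversal acts without fixed points. We mark points $\gamma_E\in E$ compatibly with reversal. A circle $\gamma$ is \emph{deep} if the $D$-ball of radius $L^2$ about $\gamma$ lies in one cell.

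Let $T_Ef=\int_E\langle f,\vp_\gamma\rangle\vp_\gamma\,d\nu$, and let $F_E$ be the spectral subspace of $\Pi T_E\Pi$ for the interval $[1/2,1]$. Taking traces gives $\dim F_E\le2\nu(E)\le L^C$. For $f\in F_E$, define the truncation
$$f^\flat(x)=\chi\left(\frac{D(x,\gamma_E)}{C_0L^4}\right)\int_{D(\gamma,\gamma_E)\le2L^4}\langle f,\vp_\gamma\rangle\vp_\gamma(x)\,d\nu.$$
Here $C_0$ is a large constant, and $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}\label{lemma:step}
Let $\Pi$ be $L$-local, where $L\le(\log k)^{10}$ and $k$ is large, and fix a system of $L$-cells. There is an isometry $f\mapsto\tilde f$ from the abstract orthogonal sum $\bigoplus_EF_E$ into the range of $\Pi$, commuting with conjugation, such that the following hold.
\begin{enumerate}[(i).]
\item Let $\Pi'$ be the projection onto the orthogonal complement of the image in the range of $\Pi$. Then $\Pi'$ is $L^5$-local, and $\|\Pi'\vp_\gamma\|\le e^{-L/5}$ for deep $\gamma$.
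\item For a unit vector $f\in F_E$,
$$|\tilde f(x)-f^\flat(x)|\le\delta^{-d/2}e^{-cL}e^{-cD(x,\gamma_E)/L^4}.$$
In tubular coordinates around $\gamma_E$, the function $e^{-ikt}f^\flat$ and its gradient are bounded by $L^C\delta^{-d/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit vector $f\in F_E$ equals $\Pi T_Eg$ for some $g\in F_E$ with $\|g\|\le2$. Hence, if $f'\in F_{E'}$ is another unit vector,
\begin{equation}\label{eq:decay}
|\langle f,\vp_\gamma\rangle|\le L^Ce^{-D(\gamma,E)/L},\qquad|\langle f,f'\rangle|\le L^Ce^{-D(E,E')/L}.
\end{equation}
Choose orthonormal bases of the spaces $F_E$, compatibly with conjugation. List their elements as $f_a$, with marked points $\gamma_a$, and let $I+\Gamma$ be their Gram matrix. The norm
$$\|\Gamma\|_*=\max_a\sum_b|\Gamma_{ab}|e^{D(\gamma_a,\gamma_b)/L^4}$$
is submultiplicative. The entries of $\Gamma$ vanish within a cell, and distinct cells are $L^2$-separated. So \eqref{eq:decay} gives $\|\Gamma\|_*\le e^{-L/2}$. By the binomial series, $\|(I+\Gamma)^{-1/2}-I\|_*\le e^{-L/2}$.

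The vectors $\tilde f_a=\sum_b((I+\Gamma)^{-1/2})_{ab}f_b$ are orthonormal, and they define the isometry. Since $|\langle f_b,\vp_\gamma\rangle|\le L^Ce^{-D(\gamma,\gamma_b)/L^4}$, every unit vector $f\in F_E$ satisfies
\begin{equation}\label{eq:tilde}
|\langle\tilde f-f,\vp_\gamma\rangle|\le e^{-L/4}e^{-D(\gamma,\gamma_E)/L^4}.
\end{equation}

(i). Summing over the $\tilde f_a$, we find that $|\langle\Pi'\vp_\gamma,\vp_{\gamma'}\rangle|\le L^Ce^{-D(\gamma,\gamma')/(2L^4)}$. This implies the required bound when $D(\gamma,\gamma')\ge L^5$. Otherwise the trivial bound $1$ suffices.

Let $\gamma$ be deep in $E$ and $g=\Pi\vp_\gamma$. Then
$$\langle(\Pi-\Pi T_E\Pi)g,g\rangle=\int_{G\setminus E}|\langle\Pi\vp_\gamma,\vp_{\gamma'}\rangle|^2\,d\nu(\gamma')\le L^Ce^{-2L}.$$
So $g$ is within $e^{-L/2}$ of $F_E$. By \eqref{eq:tilde}, it is within $e^{-L/5}$ of the image of $F_E$.

(ii). Insert \eqref{eq:tilde} in the reproducing formula \eqref{eq:frame} and use \eqref{eq:beam}. This bounds $\tilde f-f$ as required. For $D(\gamma,\gamma_E)>2L^4$, the coefficient $\langle f,\vp_\gamma\rangle$ also obeys the bound in \eqref{eq:tilde}, by \eqref{eq:decay}. So these $\gamma$ may be discarded.

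For the remaining $\gamma$, we have $D(x,\gamma)\ge D(x,\gamma_E)/2\ge L^4$ wherever the cutoff differs from $1$. So \eqref{eq:beam} allows us to insert the cutoff. The last assertion follows from Lemma \ref{lemma:envelope}.
\end{proof}

\subsection{The cells}\label{sec:cells}
Now fix a large $L$, and let $k$ be large in terms of $L$. Set $L_j=L^{5^j}$, and let $J$ be the first index with $L_J\ge(\log k)^2$. Then $J\ge1$ and $L_J\le(\log k)^{10}$. We construct a system of $L_j$-cells for each \emph{level} $0\le j\le J$. We describe the cells in the chart of each region; the others are their reversals.

The dual lattices of $\Or$ and $\Z^{d'\times2}$ have bases consisting of matrices of rank two. To see this, extend a primitive element of rank two to a basis, and add a large multiple of it to the other basis elements. Let $\mathcal P$ be the fundamental parallelepiped of $\Or\times\Z^{d'\times2}$ given by $|\langle\beta,A\rangle|\le1/2$ for all $\beta$ in these bases. The \emph{tile} of size $s$ centered at $A$ is $A+s\mathcal P$.

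Let $\ell_j\approx L_j^4\delta$ be a power of $1/4$, small enough that tiles of size $\ell_j$ have $D$-diameter at most $L_j^4$. The \emph{core} of such a tile is what remains after removing the $C_1L_j^2\delta$-neighborhood of its boundary, where $C_1$ is a large constant. We say that $A$ is \emph{admissible} at level $j$ if $\gamma_A$ lies in the region and $D(\gamma_A,\Sigma)\ge10L_j^4$.

\emph{Levels $j\ge1$.} The cells are the cores of the tiles of size $\ell_j$ centered at the admissible points of $\ell_j(\Or\times\Z^{d'\times2})$. The centers are the marked points.

\emph{Level $0$.} Here we adapt the tiling to \S\ref{sec:flat}. We use that section with a power $\ell\approx L^5\delta$ of $1/4$ and a power $q\approx L^{C_2}$ of $4$. The constant $C_2$ is fixed in Lemma \ref{lemma:pack}, and until then no constant depends on it. Let $I_0\le L^C$ be a power of $16$ that bounds $\dim F_E$ for all $L$-cells, and set $q_1=(KI_0)^{1/4}$. This is a power of $2$, and for large $k$ we have
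$$\Lambda\subset q_1^{-1}\Lambda\subset\ell_0\Or.$$
Choose a coloring
$$(\mu,\iota):\ell_0\Or/\Lambda\to\{1,\dots,K\}\times(\Z/I_0\Z)$$
that is bijective on each coset of $q_1^{-1}\Lambda/\Lambda$. The tiles of size $\ell_0$ with centers
\begin{equation}\label{eq:centers}
(X,Y),\qquad X\in\ell_0\Or,\quad Y\in\ell_0\Z^{d'\times2}+t_{\mu(X)},
\end{equation}
form a tiling of $\R^{d\times2}$.

We also want nearby cells to be exact rotations of each other. Divide the chart into \emph{boxes} $Q$, namely the tiles of size $L^{-4}$ with centers $A_Q\in L^{-4}(\Or\times\Z^{d'\times2})$. For $A\in Q$, choose a rotation $R_A$ that takes $\gamma_{A_Q}$ to $\gamma_A$. We make it depend smoothly on $A$, with bounded derivatives and with $R_{A_Q}$ the identity. Let $E_A$ be the image under $R_A$ of the core of $A_Q+\ell_0\mathcal P$, marked at $\gamma_A$.

In the chart, $R_A$ acts on this tile as the translation by $A-A_Q$, up to an error $O(L^{-4}\ell_0)=O(\delta)$. So $E_A$ differs from the core of $A+\ell_0\mathcal P$ only within $O(\delta)$ of the boundary of that core. The cells of level $0$ are the sets $E_A$ for the admissible centers \eqref{eq:centers}.

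At every level we have obtained a system of $L_j$-cells. A circle that is not deep at level $j$ lies within $O(L_j^2\delta)$ of the boundary of its tile, or within $O(L_j^4\delta)$ of $\Sigma$.

Let $\Pi_0$ be the identity. Apply Lemma \ref{lemma:step} successively to $\Pi_j$ and the cells of level $j$, and set $\Pi_{j+1}=\Pi_j'$.

\subsection{The remainder}
The range of $\Pi_1$ is the part of $H_k$ missed by level $0$.

\begin{lemma}\label{lemma:remainder}
The range of $\Pi_1$ has a real orthonormal basis $\{w_i\}$ with $\sum_i\|w_i\|_\infty^2\lesssim N/L$.
\end{lemma}

\begin{proof}
Let $E$ be a cell of level $j\ge1$ and $f\in F_E$ a unit vector. If $\gamma$ is deep at level $j-1$, then $|\langle f,\vp_\gamma\rangle|\le\|\Pi_j\vp_\gamma\|\le e^{-L_{j-1}/5}$.

Now consider the circles with $D(\gamma,\gamma_E)\le2L_j^4$ that are not deep at level $j-1$. They are far from $\Sigma$, so they lie near the faces of the tiles of level $j-1$. By Lemma \ref{lemma:thin} (ii), for each position their directions have measure $O(\ell_j^dL_{j-1}^{-2})$. (For the shifted tiles of level $0$, apply that lemma to $X$, and then to $Y$ with $X$ fixed.) The Cauchy--Schwarz inequality, \eqref{eq:beam} and \eqref{eq:tau} now give
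\begin{equation}\label{eq:bj}
\|f^\flat\|_\infty^2\lesssim N\ell_j^dL_{j-1}^{-2}=:b_j.
\end{equation}
The contribution of the deep circles is absorbed because $N\ell_j^d\gtrsim\delta^{-d}$.

By the gradient bound in Lemma \ref{lemma:step} (ii), a fixed set of $L_j^C$ points determines $\|f^\flat\|_\infty$ up to an error $(b_j/\dim F_E)^{1/2}$, for all unit vectors $f\in F_E$. By Lemma \ref{lemma:random}, $F_E$ therefore has an orthonormal basis $\{f_{E,i}\}$ with
$$\|f_{E,i}^\flat\|_\infty^2\lesssim\frac{b_j\log L_j}{\dim F_E}\le\frac{b_j\log L_j}i.$$

Use \S\ref{sec:flat} with $\ell_j$ in place of $\ell$, and with $q=1$. By Lemma \ref{lemma:S} (ii), the lattice $\ell_j(\Or\times\Z^{d'\times2})$ splits into $O(\ell_j^{-2}\ell_j^{-d'})=O(\ell_j^{-d})$ configurations \eqref{eq:config}. Fix a region, a configuration, and an index $i$. Consider the vectors $\tilde f_{E,i}$ for the cells of this configuration with $\dim F_E\ge i$. By Proposition \ref{prop:flat} (iii) and Lemma \ref{lemma:step} (ii),
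$$\Big\|\sum_E|\tilde f_{E,i}|\Big\|_\infty^2\lesssim\frac{b_j\log L_j}i.$$
Replace these vectors by their unitary discrete Fourier transform. The squared supremum norms of the new vectors add up to at most the left-hand side.

Multiply the real and imaginary parts of the new vectors by $\sqrt2$, and collect them over $i\le L_j^C$, the configurations, and the regions. We obtain a real orthonormal basis of the range of $\Pi_j-\Pi_{j+1}$. The sum of its squared supremum norms is $O(NL_{j-1}^{-2}\log^2L_j)$, and the sum of these bounds over $j\ge1$ is $O(N/L)$.

Finally, let $f$ be a unit vector in the range of $\Pi_{J+1}$. We argue as for \eqref{eq:bj} on all of $G$, using both parts of Lemma \ref{lemma:thin}. This gives
$$\|f\|_\infty^2\lesssim N\big(L_J^{-2}+(L_J^4\delta)^{1/4}\big)+k^Ce^{-cL_J}\lesssim N(\log k)^{-4}.$$
By Lemma \ref{lemma:random} and Bernstein's inequality, this range has a real orthonormal basis whose squared supremum norms add up to $O(N(\log k)^{-3})$. This is $O(N/L)$ for large $k$.
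\end{proof}

\subsection{Equidistribution of the functions of level zero}
For each box $Q$, choose an orthonormal basis $\{f_{Q,i}\}$ of the space $F_E$ attached to $E=E_{A_Q}$ and $\Pi_0$. For every $A\in Q$, the functions $f_{A,i}=f_{Q,i}\circ R_A^{-1}$ form an orthonormal basis of $F_{E_A}$, and $f_{A,i}^\flat=f_{Q,i}^\flat\circ R_A^{-1}$. We set $f_{A,i}=0$ for $\dim F_{E_A}<i\le I_0$.

By Lemma \ref{lemma:S} (ii), we can partition $\ell_0\Z^{d'\times2}$ into $O(\ell^{d'}\ell_0^{-2d'})$ translates $S+t$. A \emph{label} consists of one of these translates, a coset of $q_1^{-1}\Lambda$ in $\ell_0\Or$, and a residue $i_0$ modulo $I_0$. The corresponding \emph{pack} consists of the nonzero functions $f_{A,i}$, from all the regions, such that $A=(X,Y)$ is admissible and
$$X\text{ lies in the coset},\qquad Y\in S+t+t_{\mu(X)},\qquad i\equiv\iota(X)+i_0\pmod{I_0}.$$
Reversed cells are not used. The packs partition the basis functions of the remaining cells of level $0$. They have two further properties.
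\begin{itemize}
\item For a fixed region and a fixed $i$, the matrices $A$ that satisfy the displayed conditions form a configuration \eqref{eq:config}.
\item Distinct members of a pack from one region have distinct matrices $A$, and these satisfy the conclusion of Proposition \ref{prop:flat} (iv). The proof is the same: either $X-X'$ is a nonzero element of $q_1^{-1}\Lambda$, or $X=X'$ and $Y-Y'\in S-S$.
\end{itemize}
The number $N_0$ of labels satisfies
$$N_0\lesssim\ell^{d'}\ell_0^{-2d'}\cdot\left(\frac h{qq_1\ell_0}\right)^4\cdot I_0\approx\kappa\ell^d\ell_0^{-2d}.$$
Set $P_0=N/(2N_0)$. Then $P_0\gtrsim L^{3d}\kappa^{-1}\delta^{-d}$, so $P_0\ge\kappa^{-1}\delta^{-d}$.

\begin{lemma}\label{lemma:pack}
Let $C_2$ be sufficiently large. Then every pack $\{f_1,\dots,f_P\}$ satisfies $P=(1+O(1/L))P_0$ and
$$\sum_{a=1}^P|f_a^\flat(x)|^2=(1+O(1/L))P\quad\text{for all }x\in\s^n.$$
The members whose marked points lie within $1/q$ of $\Sigma$ contribute $O(P/L)$ to this sum.
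\end{lemma}

\begin{proof}
Fix $x$, a region, and $i$, and take $\tau$ and $y$ from \eqref{eq:tau}. Define $F(p,v,z)=|f_{A,i}^\flat(x)|^2$ if $A$ is admissible and $z\in W$, and $F=0$ otherwise. This function has bounded support and is at most $L^C\delta^{-d}$.

Within a box, $|f_{A,i}^\flat(x)|^2$ is Lipschitz in $(p,v)$ with constant $L^C\delta^{-d}$. Indeed, the component of $R_A^{-1}x$ normal to the plane of $\gamma_{A_Q}$ is smooth in $A$ and vanishes when $A\tau=y$. So the tubular coordinates of $R_A^{-1}x$ are $O(\ell/\delta)$-Lipschitz in $(p,v)$ for bounded $p$, and we can apply Lemma \ref{lemma:step} (ii).

The discontinuities of $F$ come from the boundary of $W$, the faces of the boxes, and the boundary of the admissible set. Using Lemma \ref{lemma:thin} for the last two, we get for large $k$
$$\int\operatorname{osc}_{C/q}F\le L^Cq^{-1/4}\delta^{-d}.$$
The integral of $F$ does not depend on the label. Apply Proposition \ref{prop:flat} (i), and sum over $i\le I_0$ and the regions. We obtain a function $m(x)$, the same for all packs, such that
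$$\sum_a|f_a^\flat(x)|^2=m(x)+O(L^Cq^{-1/4}P_0).$$
By Proposition \ref{prop:flat} (i) and Lemma \ref{lemma:thin} (i), the members within $1/q$ of $\Sigma$ contribute $O(L^Cq^{-1/4}P_0)$. Fix $C_2$ so that $L^Cq^{-1/4}\le1/L$. From now on, $q$, $q_1$ and $1/\kappa$ are at most $L^C$.

By Lemma \ref{lemma:step} (ii) and Proposition \ref{prop:flat} (iii),
\begin{equation}\label{eq:tails}
\sum_a|f_a^\flat(x)|\le L^C\delta^{-d/2},\qquad\sum_a|\tilde f_a(x)-f_a^\flat(x)|\le e^{-cL}\delta^{-d/2}.
\end{equation}
Hence $\sum_a|\tilde f_a(x)|^2=m(x)+O(P_0/L)$ as well.

The functions $\tilde f_a$ from all the packs, their conjugates, and the $w_i$ form an orthonormal basis of $H_k$. By Lemma \ref{lemma:remainder}, $N=2N_0m(x)+O(N/L)$. Thus $m(x)=(1+O(1/L))P_0$. Integrating $\sum_a|\tilde f_a|^2$ over $\s^n$ gives the estimate for $P$.
\end{proof}

\begin{lemma}\label{lemma:planck}
There is a constant $C_3$ with the following property. Let $L^{-1/2}\le\ve\le1$, let $\{f_1,\dots,f_P\}$ be a pack, and let $c_a\in\C$ satisfy $|c_a|^2=(1+O(\ve))/P$. Then $u=\sqrt2\re\sum_ac_a\tilde f_a$ satisfies $\|u\|_\infty\le L^C$ and
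$$M_u(x,L^{C_3}/k)=1+O(\ve)\quad\text{for all }x\in\s^n.$$
\end{lemma}

\begin{proof}
By \eqref{eq:tails}, $\|u\|_\infty\le L^C$, and we may replace $\tilde f_a$ by $f_a^\flat$. Let $T_0=L^{C_3}$. At most $L^C$ of the functions $f_a^\flat$ are nonzero on $B(x,T_0/k)$, and their marked circles $\gamma_a$ satisfy $D(x,\gamma_a)\lesssim L^4$. By Lemma \ref{lemma:step} (ii), for these $a$ and for $\eta\in T_x\s^n$ with $|\eta|\le T_0$,
$$c_af_a^\flat(\exp_x(\eta/k))=c_af_a^\flat(x)e^{i\xi_a\cdot\eta}+o(1).$$
Here $\xi_a$ is the unit tangent of $\gamma_a$ at its point nearest to $x$. The error tends to zero uniformly as $k\to\infty$ with $L$ fixed.

The circle $\gamma_a$ is $o(1)$-close to the circle through $x$ with tangent $\xi_a$. Therefore
$$|\xi_a-\xi_b|\gtrsim\dist(\gamma_a,\gamma_b)-o(1),\qquad|\xi_a+\xi_b|\gtrsim\dist(\gamma_a,\bar\gamma_b)-o(1).$$
We claim that $|\xi_a\pm\xi_b|\ge L^{-C}$ for $a\ne b$ in each of the following two cases.
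\begin{itemize}
\item The two members come from the same region. Then $|(A_a-A_b)\tau|\lesssim L^4\delta$, which is less than $\ell/4$. So $|A_a-A_b|\ge(2qq_1)^{-2}$. Also, a region is at distance $\gtrsim1$ from its reversal.
\item They come from different regions, and both are at distance more than $1/q$ from $\Sigma$. Then every path from $\gamma_a$ to $\gamma_b$ or to $\bar\gamma_b$ meets $\Sigma$.
\end{itemize}

Split the sum into the members at distance more than $1/q$ from $\Sigma$, and one further part for each region. The claim applies within each part. The average of $e^{i\xi\cdot\eta}$ over $|\eta|\le T_0$ is $O(1/(T_0|\xi|))$. So the mean square of each part over the ball is
$$\sum_a|c_af_a^\flat(x)|^2+O(L^C/T_0)+o(1),$$
where the sum is over that part. Choose $C_3$ so that the error is $O(1/L)$. By Lemma \ref{lemma:pack}, the mean square is $1+O(\ve)$ for the first part and $O(1/L)$ for the others. The triangle inequality in $L^2$ of the ball completes the proof.
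\end{proof}

\subsection{Absorbing the remainder}
For each pack, define
$$U_j=P^{-1/2}\sum_{a=1}^Pe^{2\pi iaj/P}\tilde f_a,\qquad1\le j\le P.$$
The span of the $U_j$ is orthogonal to its conjugate, so $U\mapsto\sqrt2\re U$ is a real linear isometry on it. We call $\sqrt2\re U_j$ and $\sqrt2\re(iU_j)$ the \emph{good vectors} of the pack. They satisfy Lemma \ref{lemma:planck}. The good vectors of all the packs and the $w_i$ form an orthonormal basis of $E_k$.

We remove the $w_i$ by the following exchange. Let $g_1,\dots,g_t$ be orthonormal, let $g$ be a unit vector in their span, and let $w$ be a unit vector orthogonal to their span. Then
\begin{equation}\label{eq:swap}
g\quad\text{and}\quad g_j+\langle g_j,g\rangle(w-g),\quad1\le j\le t,
\end{equation}
form an orthonormal basis of the span of $w,g_1,\dots,g_t$. Indeed, they are the images of $w,g_1,\dots,g_t$ under the reflection that exchanges $w$ and $g$.

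For a unit vector $w$, let $m(w)=\lceil L^{1/2}\|w\|_\infty^2\rceil\ge L^{1/2}$. By Lemma \ref{lemma:remainder},
\begin{equation}\label{eq:budget}
\sum_im(w_i)\lesssim NL^{-1/2}.
\end{equation}

\emph{Step 1: the vectors with $m(w)>P_0/2$.} To each such $w$ we assign $\lceil m(w)/P_0\rceil$ packs of its own. By \eqref{eq:budget}, this uses a proportion $O(L^{-1/2})$ of the packs. Let $g_1,\dots,g_t$ be the good vectors of the packs assigned to $w$, so that $t\ge m(w)$.

By Hoeffding's inequality and a union bound over $O(k^n)$ points, there are signs such that $g=t^{-1/2}\sum\pm g_j$ satisfies $\|g\|_\infty\le L^C\sqrt{\log k}$. Apply \eqref{eq:swap}. Each $g_j$ changes in the supremum norm by at most
$$t^{-1/2}(\|w\|_\infty+\|g\|_\infty)\lesssim L^{-1/4},$$
where we use $t\gtrsim\delta^{-d}$. We put $g$ in place of $w$ on the list of vectors to be removed. For large $k$ we have $m(g)\le P_0/2$, so \eqref{eq:budget} still holds.

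\emph{Step 2: the vectors with $m(w)\le P_0/2$.} To each such $w$ we assign $m=m(w)$ consecutive indices $j_0+1,\dots,j_0+m$ in one of the packs not used in Step 1. These intervals can be chosen disjoint. Indeed, each pack accepts intervals of total length at least $P_0/3$ before it overflows. The total capacity is therefore $\gtrsim N$, which exceeds \eqref{eq:budget}.

With the coefficients from Theorem \ref{thm:Kahane}, set
$$U=m^{-1/2}\sum_{j=1}^m\epsilon_jU_{j_0+j},\qquad g=\sqrt2\re U.$$
Every coefficient of $U$ in the basis $\{\tilde f_a\}$ has modulus $(1+O(L^{-1/40}))P^{-1/2}$. So $g$ satisfies Lemma \ref{lemma:planck} with $\ve=L^{-1/40}$.

Apply \eqref{eq:swap} to $w$, $g$, and the $2m$ good vectors $g_j$ of the interval. We have $|\langle g_j,g\rangle|\le m^{-1/2}\le L^{-1/4}$. Hence $g_j-\langle g_j,g\rangle g$ also satisfies Lemma \ref{lemma:planck}, while $\|\langle g_j,g\rangle w\|_\infty\le L^{-1/4}$.

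We have now built an orthonormal basis of $E_k$. Each element $u$ is uniformly within $O(L^{-1/4})$ of a function covered by Lemma \ref{lemma:planck}. So with $r=L^{C_3}/k$,
$$M_u(x,r)=1+O(L^{-1/40})\quad\text{for all }x\in\s^n.$$
For $Lr\le s\le\pi$, Fubini's theorem gives
$$\int_{B(x,s-r)}M_u(\cdot,r)\,d\sigma\le\int_{B(x,s)}u^2\,d\sigma\le\int_{B(x,s+r)}M_u(\cdot,r)\,d\sigma.$$
Since $\sigma(B(x,s\pm r))=(1+O(1/L))\sigma(B(x,s))$, we conclude that $\Disc(u,L^{C_3+1}/k)\lesssim L^{-1/40}$.

Taking $L=T^{1/(C_3+1)}$ proves Theorem \ref{thm:basis} for $T$ larger than a constant $T_1$. For $1\le T\le T_1$, use the basis built for $T_1$ and enlarge $C$.\qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}
We may assume that $T\ge T_1$, where $T_1$ is large in terms of $\ve$. Indeed, for $T<T_1$ it suffices to find $u$ with $\|u\|_\infty\le C_\ve$. We take the function built for $T_1$ if $k\ge T_1$, and any function if $k<T_1$.

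Write $T=L^{C_4}$, where $C_4$ is chosen at the end. No other exponent depends on it.

In a chart, with the notation of \eqref{eq:tau},
$$|\vp_{\gamma_A}(x)|^2=a_k^2\Big(1-|x'|^2(A\tau-y)^{\mathsf T}(I+AA^{\mathsf T})^{-1}(A\tau-y)\Big)^k.$$
Therefore, in the variables $(A\tau-y)/\delta$ and $v$, we have for all multi-indices $a$
\begin{equation}\label{eq:smooth}
\big|\partial^a|\vp_{\gamma_A}(x)|^2\big|\lesssim_a\delta^{-d}e^{-c|A\tau-y|^2/\delta^2}.
\end{equation}

\subsection{Separating the charts}
In this subsection we ignore orientations. Take a smooth partition of unity $\{w_j\}$ on the space of great circles. We make it so fine that each support, and the union of any two intersecting supports, lies inside a chart. By \eqref{eq:frame}, $\sum_j\int w_j(\gamma)|\vp_\gamma(x)|^2\,d\gamma=1$. We now make the supports disjoint without destroying this identity.

Fix a smooth $1$-periodic function $\psi\ge0$ of mean one, supported in $[0,1/4]+\Z$, and a matrix $\beta$ of rank two. Number the pairs $\{i,j\}$ with intersecting supports by $s=1,2,\dots$. At step $s$, work in a common chart for the pair, and multiply
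$$w_i\ \text{ by }\ \psi(L^s\langle\beta,A\rangle),\qquad w_j\ \text{ by }\ \psi\big(L^s\langle\beta,A\rangle+\tfrac12\big).$$

Before this step, the derivatives of order $a$ of the weights are $O_a(L^{(s-1)|a|})$. Each nonconstant Fourier mode of the new factor oscillates in $v$ with frequency $\gtrsim L^s$, because $|\beta\tau^\perp|\gtrsim1$. Integrate by parts in $v$ and use \eqref{eq:smooth}. This shows that the step changes each integral $\int w_j|\vp_\gamma(x)|^2\,d\gamma$ by $O_M(L^{-M})$.

After boundedly many steps, we have bounded weights $w_j\ge0$ whose supports are $L^{-C}$-separated. Their derivatives are $O_a(L^{C|a|})$, and
\begin{equation}\label{eq:weights}
\sum_j\int w_j(\gamma)|\vp_\gamma(x)|^2\,d\gamma=1+O_M(L^{-M})\quad\text{uniformly in }x.
\end{equation}

\subsection{The eigenfunction}
Use \S\ref{sec:flat} with $\ell\approx L\delta$. Let $\chi\ge0$ be smooth, with integral one and support in the interior of $W$. In the chart of $w_j$, write $d\gamma=\mathcal J(A)\,dA$. By \eqref{eq:smooth}, the function
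$$F(p,v,z)=\ell^d\chi(z)w_j(A)\mathcal J(A)|\vp_{\gamma_A}(x)|^2$$
satisfies the hypothesis of Proposition \ref{prop:flat} (ii) with $B=L^C$. Its integral is the $j$-th term of \eqref{eq:weights}.

Take $q\approx LB$ and $q_1=K^{1/4}$, and let the $s_\mu$ be representatives of $q_1^{-1}\Lambda/\Lambda$. For each $j$ and each $A$ in the resulting configuration, set
$$c_A=\kappa\ell^d\chi(z)w_j(A)\mathcal J(A),\qquad u_0=\sqrt2\re\sum_j\sum_A\sqrt{c_A}\,\vp_{\gamma_A}.$$
By Proposition \ref{prop:flat} (iii) and \eqref{eq:beam}, in each chart
\begin{equation}\label{eq:l1}
\sum_A\sqrt{c_A}\,|\vp_{\gamma_A}(x)|\le L^C,\qquad\sum_{|A\tau-y|\ge\ell/8}\sqrt{c_A}\,|\vp_{\gamma_A}(x)|\le L^Ce^{-cL^2}.
\end{equation}
In particular, $\|u_0\|_\infty\le L^C$.

We have $u_0^2=\frac12\sum\sqrt{c_\gamma c_{\gamma'}}\,\vp_\gamma\overline{\vp_{\gamma'}}$. Here $\gamma$ and $\gamma'$ run over the circles $\gamma_A$ with both orientations, and $c_\gamma$ is the corresponding $c_A$. There are three kinds of terms.

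\emph{Diagonal terms.} By Proposition \ref{prop:flat} (ii) and \eqref{eq:weights}, they add up to $1+O_M(L^{-M})$ uniformly in $x$.

\emph{Terms with $0<\dist(\gamma,\gamma')\le L^{-C_5}$.} If $C_5$ is large, then the two circles come from the same weight and have the same orientation. By Proposition \ref{prop:flat} (iv), their matrices satisfy $|(A-A')\tau|>\ell/4$. So one of them occurs in the second sum in \eqref{eq:l1}. These terms add up to $O(L^Ce^{-cL^2})$ uniformly in $x$.

\emph{Terms with $\dist(\gamma,\gamma')>L^{-C_5}$.} There are at most $k^C$ of them. Let $g$ be a polynomial of degree at most $k/T$. Its harmonic components are bounded by $k^C\|g\|_1$. By Lemma \ref{lemma:product}, the integral of these terms against $g$ is at most
$$k^C\exp\big(Ck/T-ckL^{-2C_5}\big)\|g\|_1.$$
If $C_4\ge4C_5$, then $L^{-2C_5}\ge T^{-1/2}\ge k^{-1/2}$, and this bound is $O(e^{-c\sqrt k})\|g\|_1$.

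Altogether, $\left|\int(u_0^2-1)g\,d\sigma\right|\lesssim_ML^{-M}\|g\|_1$. Taking $g=1$ shows that $\|u_0\|_2=1+O_M(L^{-M})$. Choose $C_4$ large enough that also $L^C\le T^\ve$. Then $u=u_0/\|u_0\|_2$ has the required properties.\qed

\section{Proofs of Theorem \ref{thm:var} and Corollary \ref{cor}}\label{sec:var}
Let $n\ge2$, and let $u\in E_k$ be normalized. Write $u^2=\sum_{l=0}^{2k}f_l$ with $f_l\in E_l$. Then $f_0=1$, and $f_l=0$ for odd $l$.

\subsection{The variance in terms of frequencies}
\begin{lemma}\label{lemma:var}
For $0<r\le1$, we have $\Var(u,r)\approx\sum_{l\ge1}(1+lr)^{-(n+1)}\|f_l\|_2^2$.
\end{lemma}

\begin{proof}
Averaging over balls of radius $s$ acts on $E_l$ as a scalar $\beta_l(s)$. Integrating the differential equation of the zonal harmonic gives, for $l\ge1$,
$$\beta_l(s)=\frac{\sin^ns}{n\int_0^s\sin^{n-1}t\,dt}\,R_{l-1}(\cos s),$$
where $R_m$ is the Jacobi polynomial $P_m^{(n/2,n/2)}$ normalized by $R_m(1)=1$. The fraction is $\approx1$ for $0<s\le2$. In this range, Hilb's formula \cite[Theorem 8.21.12]{Sz} reads
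$$R_m(\cos s)=\left(\frac s{\sin s}\right)^{\frac{n+1}2}\Phi\Big(\big(m+\tfrac{n+1}2\big)s\Big)+O\Big(m^{-1}(1+ms)^{-\frac{n+1}2}\Big),$$
where $\Phi(t)=\Gamma(\frac n2+1)(2/t)^{n/2}J_{n/2}(t)$.

By the asymptotics of the Bessel function, the average of $\Phi^2$ over $[t,2t]$ is $\approx(1+t)^{-(n+1)}$. So for large $l$, the average of $\beta_l^2$ over $[r,2r]$ is $\approx(1+lr)^{-(n+1)}$. For each of the finitely many other $l$, this average is positive and continuous in $r$, and it tends to $1$ as $r\to0$. Parseval's identity completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var} (i)}
Multiplying $\Delta u=\lambda^2u$ by $u^3$ and integrating gives $\lambda^2\int u^4=3\int u^2|\nabla u|^2$. The eigenvalues that occur in $u^2$ are at most $4\lambda^2$. Hence
$$\frac43\lambda^2\big(1+\|u^2-1\|_2^2\big)=\|\nabla(u^2)\|_2^2\le4\lambda^2\|u^2-1\|_2^2.$$
So $\|u^2-1\|_2^2\ge1/2$. By Lemma \ref{lemma:var},
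\begin{equation}\label{eq:lower}
\Var(u,r)\gtrsim(1+kr)^{-(n+1)}\quad\text{for }0<r\le1.
\end{equation}

For the upper bound, let $0<\ve<1$ and take $u$ from Theorem \ref{thm:gap} with $T=(kr)^\ve$. Testing against $g=\sum_{1\le l\le k/T}f_l$ gives $\|g\|_2\lesssim_{\ve,M}T^{-M}$. So Lemma \ref{lemma:var} yields
$$\Var(u,r)\lesssim_{\ve,M}T^{-M}+(kr/T)^{-(n+1)}T^{4\ve}.$$
For $M$ large, this is $O_\ve\big((kr)^{-(n+1)+C\ve}\big)$.\qed

\subsection{Proof of Theorem \ref{thm:var} (ii)}
Let $n=2$, so that $N=2k+1$. Under $\mathrm{SO}(3)$, the space $E_k\otimes E_k$ is the sum of one copy of $E_l$ for each $0\le l\le2k$. The symmetric tensors correspond to even $l$. Let $b_l$ be the squared norm of the component of $u\otimes u$ in the $l$-th summand.

Restriction to the diagonal sends $u\otimes u$ to $u^2$. Its composition with its adjoint has the kernel $N^2P_k(x\cdot y)^2$, where $P_k$ is the Legendre polynomial. By Schur's lemma,
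$$\|f_l\|_2^2=\theta_lb_l,\qquad\theta_l=\frac{N^2}2\int_{-1}^1P_k(t)^2P_l(t)\,dt.$$
In particular, $b_0=1/N$. The linearization formula for Legendre polynomials \cite[\S6.8]{AAR} gives
$$\theta_{2j}=\frac{N^2}{2k+2j+1}\cdot\frac{\omega_j^2\,\omega_{k-j}}{\omega_{k+j}},\qquad\omega_j=4^{-j}\binom{2j}j\approx(1+j)^{-1/2}.$$
So for even $l\ge2$, we have $\theta_l\gtrsim k/l$ when $l\le2k$, and $\theta_l\lesssim k/l$ when $l\le k$.

For a uniformly distributed unit vector $u\in E_k$, the fourth moments of the sphere give $\mathbb Eb_l=2(2l+1)/(N(N+2))$ for even $l\ge2$, and $\mathbb E\|u\|_4^4\le3$. Hence $\mathbb E\|f_l\|_2^2\lesssim1/k$ for $1\le l\le k$. Lemma \ref{lemma:var} gives $\mathbb E\,\Var(u,r)\lesssim(kr)^{-1}$, which proves the upper bound.

For the lower bound, let $u$ be arbitrary, and let $\chi_l$ be the character of $E_l$. The average of $\langle Ru,u\rangle$ over the conjugacy class of a rotation $R$ is $\chi_k(R)/N$. The average of $\langle Ru,u\rangle^2$ is $\sum_lb_l\chi_l(R)/(2l+1)$. By the Cauchy--Schwarz inequality,
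\begin{equation}\label{eq:positive}
\sum_{l=0}^{2k}b_l\frac{\chi_l}{2l+1}\ge\frac{\chi_k^2}{N^2}=\frac1{N^2}\sum_{l=0}^{2k}\chi_l\quad\text{on }\mathrm{SO}(3).
\end{equation}
Let $10\sqrt k\le m\le k$, and consider the probability density
$$\phi=\frac{\big(\sum_{j\le m}(2j+1)\chi_j\big)^2}{\sum_{j\le m}(2j+1)^2}=\sum_{l\le2m}(2l+1)t_l\chi_l.$$
The Clebsch--Gordan rule gives $t_l\ge0$, and $|\chi_l|\le2l+1$ gives $t_l\le1$. Evaluating $\phi$ at the identity, we find
$$\sum_{l\le2m}(2l+1)t_l\ge\frac1{4m+1}\sum_{j\le m}(2j+1)^2\ge\frac{m^2}3.$$
Integrating \eqref{eq:positive} against $\phi$ now gives $\sum_{l\le2m}b_l\ge m^2/(3N^2)$. Since $b_0=1/N\le m^2/(30N^2)$, it follows that
$$\sum_{1\le l\le2m}\|f_l\|_2^2\gtrsim\frac km\cdot\frac{m^2}{k^2}=\frac mk.$$

If $20/k\le r\le k^{-1/2}$, take $m=\lceil10/r\rceil$. Then Lemma \ref{lemma:var} gives $\Var(u,r)\gtrsim(kr)^{-1}$. If $1\le kr<20$, the same bound follows from \eqref{eq:lower}.\qed

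\subsection{Proof of Corollary \ref{cor}}
If $kr_k\to\infty$, choose integers $T_k\to\infty$ so slowly that $T_k\le kr_k$ and $k\ge k_0(n,T_k)$ for all large $k$. Then use Theorem \ref{thm:basis} in each $E_k$. Conversely, by \eqref{eq:lower}, every normalized $u\in E_k$ satisfies
$$\Disc(u,r_k)^2\ge\Var(u,r_k)\gtrsim(1+kr_k)^{-(n+1)}.$$
This proves (i).

For (ii), fix $T$ so that the bound in Theorem \ref{thm:basis} is at most $1/2$, and take $C=\max\{T,\pi k_0(n,T)\}$. For $k<k_0(n,T)$, the balls in question are the whole sphere, so any basis will do.\qed

\end{document}
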